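\documentclass[fleqn,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\def\R{{\mathbb R}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cQ{{\mathcal Q}}
\def\cN{{\mathcal N}}
\def\cB{{\mathcal B}}
\def\cO{{\mathcal O}}

\title{Which static singularities can be replaced by a regular center\\ without phantom matter?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardeen-type replacements turn a spherical singularity into a regular center, but in general they violate the null energy condition (NEC). We determine when this can be avoided, without assuming any spatial symmetry. A static singularity of Kasner type can be replaced by a smooth core obeying the NEC, inside an arbitrarily small neighborhood, if its time exponent everywhere exceeds both tangential exponents. If a tangential exponent is the larger one at a single point, no such core exists, even a time-dependent one, under natural causality assumptions. For spherical metrics with arbitrary behavior at the singularity, we obtain a necessary and sufficient condition for a core made of a canonical scalar field and ghost-free nonlinear electrodynamics. Fisher's singularity is removable precisely for $a\ge1/2$, and dilatonic black holes admit arbitrarily small cores of this kind precisely for $\lambda^2\ge1/3$. The Zipoy--Voorhees singularity is removable for $1/2<\delta\le2$, and is not removable for $\delta<1/2$ or $\delta>2$.
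\end{abstract}

\section{Introduction}

A singularity of a classical solution is usually expected to be resolved by physics that matters only close to it. One can model this by changing the metric there and asking what matter supports the result in general relativity. The black-bounce scheme of Simpson and Visser \cite{SV} creates a minimum of the spherical radius. It therefore needs phantom matter, that is, matter violating the null energy condition (NEC).

Bronnikov \cite{B24} proposed to create a regular center instead, using replacements of the kind introduced by Bardeen \cite{Bardeen}. He treated static, spherically symmetric metrics with $R^t_t=R^r_r$ and represented the results as solutions with nonlinear electrodynamics (NED). He left two problems: how to regularize more general space-times, and whether this can be done without a phantom field.

Bolokhov, Bronnikov and Skvortsova \cite{BBS} extended the replacements to spherical metrics with power-law singularities. In both of their examples, Fisher's solution and a dilatonic black hole, the supporting scalar field turned out to be phantom near the new center. It remained unclear whether this is due to the recipe or to the singularity itself. Regular metrics obeying energy conditions are well known in the class $R^t_t=R^r_r$ \cite{MMS,WB}. Outside spherical symmetry, there are particular interior solutions \cite{HMM,HHM} and thin shells \cite{SY} for the Zipoy--Voorhees metric. In the opposite direction, Horowitz and Myers \cite{HM} argued that some singularities, such as that of negative-mass Schwarzschild space-time, should not be resolved at all. We know of no earlier criterion that separates the two situations for a general class of static singularities.

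This paper gives such criteria. For spherical metrics, the answer is the sign of one monotone function (Theorem 1). Without symmetry, consider a singularity near which the time and the two tangential scale factors behave as powers $p_t,p_1,p_2$ of the distance, with exponents that may vary along the singularity. It can be removed without violating the NEC if
\[
 p_t>\max(p_1,p_2)\quad\text{everywhere}
\]
(Theorem 2), and it cannot if the opposite strict inequality holds at one point (Theorem 3). The negative result allows the core to be time-dependent and to have any topology.

Several ideas are borrowed. The scalar--NED representation of spherical metrics is from \cite{B22}, and the use of the quantity $r^4(A/r^2)'$ follows \cite{B01}. The deformation through an increasing family of metrics in Theorem 2 resembles a fill-in construction for scalar curvature \cite{SWW}. The proof of Theorem 3 combines Frankel's argument \cite{Frankel} with the fastest-signal method of \cite{PSW,GW}.

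Section 2 collects the formulas needed later. Section 3 treats spherical singularities, Section 4 treats singularities without symmetry, and Section 5 discusses the results and their limits. We use the signature $(+\,-\,-\,-)$ and set $8\pi G=c=1$.

\section{Preliminaries}

\subsection{Regular cores and the null energy condition}

We call a singularity \emph{removable} if, for each of its neighborhoods, there is a smooth metric obeying the NEC that coincides with the original one outside this neighborhood and has a nonsingular core inside it. A center of spherical symmetry is called regular if the metric is smooth there in Cartesian coordinates.

A static metric can be written as
\begin{equation}\label{static}
 ds^2=N^2(dt^2-h),\qquad N=e^{-\psi},
\end{equation}
where $h$ is the optical metric and $N^2h$ is the physical spatial metric. Let $k=\partial_t+e$ be a null vector, so that $h(e,e)=1$. The conformal transformation law of the Ricci tensor gives
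\begin{equation}\label{Q}
 T_{\mu\nu}k^\mu k^\nu=\cQ(e,e),\qquad
 \cQ[h,\psi]={\rm Ric}[h]+2\nabla d\psi+2\,d\psi\otimes d\psi,
\end{equation}
where $\nabla$ refers to $h$. Thus the NEC reads $\cQ\ge0$. Geometers call this the sub-static condition \cite{LX,BF}.

Any such metric has a formal source with non-negative kinetic energy. By \eqref{Q}, the tensor $T_{\mu\nu}-T^t_t\,g_{\mu\nu}$ is purely spatial and equals $\cQ_{ij}$. Take three scalars $\phi^i$, equal on the solution to the spatial coordinates, with the Lagrangian
\begin{equation}\label{sigma}
 \tfrac12\cQ_{ij}(\phi)\,\partial_\mu\phi^i\partial^\mu\phi^j-U(\phi),\qquad
 U=T^t_t+\tfrac12g^{ij}\cQ_{ij}.
\end{equation}
Their stress-energy tensor is $T_{\mu\nu}$. Their field equations follow from its conservation, because the $d\phi^i$ are linearly independent. This is a version of a familiar observation on harmonic identity maps \cite{DK}.

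\subsection{Spherical space-times and their scalar--NED sources}

For the metric
\begin{equation}\label{sph}
 ds^2=A(x)\,dt^2-\frac{dx^2}{A(x)}-r^2(x)\,d\Omega^2,\qquad B:=\frac{A}{r^2},
\end{equation}
the Einstein equations give, with a prime denoting $d/dx$,
\begin{equation}\label{EE}
 T^t_t-T^x_x=-\frac{2Ar''}{r},\qquad T^t_t-T^\theta_\theta=\frac{2+(r^4B')'}{2r^2}.
\end{equation}
Following \cite{B22,BBS}, take the matter Lagrangian $\eta(\phi)(\partial\phi)^2-U(\phi)-\frac12\cL(\cF)$, with $\phi=\phi(x)$ and a magnetic charge $q\ne0$. Then $\cF=F_{\mu\nu}F^{\mu\nu}=2q^2/r^4$, and \eqref{EE} becomes
\begin{equation}\label{source}
 \eta\,\phi'^2=-\frac{r''}{r},\qquad \cF\cL_\cF=\frac{2+(r^4B')'}{2r^2}.
\end{equation}
If $r'>0$, we may put $\phi=r^2$. Equations \eqref{source} then determine single-valued functions $\eta(\phi)$ and $\cL(\cF)$, and $U$ is found from $T^t_t=\eta A\phi'^2+U+\cL/2$. The electromagnetic equations hold identically, and the scalar equation follows from the Bianchi identity.

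We call the metric \emph{admissible} if neither field is a ghost, that is, $\eta\ge0$ and $\cL_\cF\ge0$, or
\begin{equation}\label{adm}
 r''\le0,\qquad (r^4B')'\ge-2 .
\end{equation}
An admissible metric obeys the NEC. Where $A>0$, the converse also holds by \eqref{EE}.

\section{Curing spherical singularities}

\subsection{General considerations}

Where $r'>0$, define
\begin{equation}\label{W}
 W=r^4B'+\frac{2r}{r'}=r^2A'+\frac{2r}{r'}\,(1-Ar'^2).
\end{equation}
For an admissible metric this function is nondecreasing, since
\begin{equation}\label{mono}
 W'=\big[2+(r^4B')'\big]-\frac{2rr''}{r'^2}\ \ge0 .
\end{equation}
By a \emph{filling} of the sphere $x=x_1$ we mean a smooth metric \eqref{sph} with a regular center that coincides with the given metric for $x\ge x_1$.

\begin{theorem}
Let the metric \eqref{sph} be admissible, with $r'>0$, on an open interval containing $x_1$.
\begin{itemize}
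\item[(a)] If $W(x_1)>0$, an admissible filling exists. It can be chosen with $\eta>0$ and $\cL_\cF>0$ for $0<r<r(x_1)$, and with $\eta$, $U$, $\cL$ finite at the center. If $A(x_1)>0$, it can also be chosen with $A>0$ throughout the core.
\item[(b)] If $W(x_1)<0$, no admissible filling exists. If also $A(x_1)>0$, no filling obeys the NEC.
\item[(c)] Let the interval be $0<x<x_0$, with a singularity at $x=0$ where $r\to0$. Admissible fillings exist for arbitrarily small $x_1$ if and only if $W_0:=\lim_{x\to0}W\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Use $r$ as the coordinate, write a dot for $d/dr$, and put $r_1=r(x_1)$. Define $n=dx/dr$ and $\Pi=n\,[2+(r^4B')']$. Admissibility means $\dot n\ge0$ and $\Pi\ge0$, while \eqref{W} and \eqref{mono} become
\begin{equation}\label{ode}
 \dot W=\Pi+2r\dot n,\qquad \dot B=\frac{n\,(W-2rn)}{r^4}.
\end{equation}
Fix an integer $j\ge2$ and a small $\varepsilon>0$. Let $\zeta(r)$ be smooth, with $\zeta=0$ for $r\le r_1-\varepsilon$, $0\le\zeta<1$ for $r<r_1$, and $\zeta=1$ for $r\ge r_1$. Make the replacements
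\begin{equation}\label{repl}
 \dot{\tilde n}=\zeta\dot n+\varepsilon(1-\zeta)r^3,\qquad
 \tilde\Pi=\zeta\Pi+\alpha(1-\zeta)r^{2j},
\end{equation}
with $\tilde n(r_1)=n(r_1)$. Determine $\tilde W$ and $\tilde B$ from \eqref{ode}, with $\tilde W(0)=0$ and $\tilde B(r_1)=B(r_1)$. Choose the constant $\alpha$ so that $\tilde W(r_1)=W(r_1)$. The new metric is then smooth for $r>0$ and equals the old one for $r\ge r_1$.

As $\varepsilon\to0$, we have $\tilde n\to n(r_1)$ uniformly on $[0,r_1]$, and
\[
 \alpha\to(2j+1)\,W(r_1)/r_1^{2j+1}>0 .
\]
For small $\varepsilon$, therefore, $\tilde n$, $\dot{\tilde n}$ and $\tilde\Pi$ are positive on $0<r<r_1$, and the new metric is admissible.

For $r\le r_1-\varepsilon$,
\[
 \tilde n=n_0+\frac{\varepsilon r^4}{4},\qquad
 \tilde W=\frac{\alpha r^{2j+1}}{2j+1}+\frac{2\varepsilon r^5}{5},
\]
with a constant $n_0>0$. Thus $\dot{\tilde B}+2n_0^2/r^3$ is an odd polynomial, and $\tilde A=r^2\tilde B=n_0^2+\cO(r^2)$ is a polynomial in $r^2$. Since $-g_{rr}=\tilde n^2/\tilde A=1+\cO(r^2)$ is also analytic in $r^2$, the center is regular.

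With $\phi=r^2$, Eqs.~\eqref{source} give
\[
 \eta=\frac{\dot{\tilde n}}{4r^3\tilde n},\qquad
 \cF\cL_\cF=\frac{\tilde\Pi}{2r^2\tilde n},\qquad
 \dot\cL=-\frac{2\tilde\Pi}{r^3\tilde n}.
\]
Hence $\eta$ and $\cL_\cF$ are positive, and $\eta$, $\cL$, $U$ are analytic in $r^2$ at the center.

Finally, $0<\tilde n\le n(r_1)$ and $\tilde W\ge0$ in the core, so that
\[
 \tilde B\ \ge\ B(r_1)-n(r_1)\int_0^{r_1}\frac{\tilde W}{r^4}\,dr .
\]
As $\varepsilon\to0$, the integral tends to $W(r_1)/[(2j-2)r_1^3]$. If $A(x_1)>0$, we obtain $\tilde B>0$ by first taking $j$ large and then $\varepsilon$ small.

(b) In an admissible filling, concavity of $r$ keeps $r'>0$ down to the center, where $W\to0$ by \eqref{W}. Then \eqref{mono} gives $W(x_1)\ge0$, a contradiction.

Now let $A(x_1)>0$ and assume only the NEC. Moving inward, the filling is admissible as long as $A>0$, so $r'>0$ and $W\le W(x_1)<0$. At a first zero of $A$ we would have $A'\ge0$, hence $W=r^2A'+2r/r'>0$, which is impossible. Thus $A>0$ down to the center, and the previous argument applies.

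(c) The limit $W_0\in[-\infty,\infty)$ exists by monotonicity. If $W_0<0$, apply (b). Let $W_0\ge0$. If $W(x_1)=0$ for some $x_1>0$, then $W\equiv0$ on $(0,x_1)$. There \eqref{mono} gives $r''=0$, and \eqref{W} gives $A=r'^{-2}+{\rm const}\cdot r^2$. This is a space of constant curvature with a regular center, contrary to assumption. So $W>0$ for all $x>0$, and (a) applies.
\end{proof}

No power-law or other asymptotic form has been assumed. If $W_0<0$ and $W$ changes sign, its last zero is the infimum of the possible core sizes. At a horizon with $A'\ge0$ we have $W>0$, so an admissible black hole with $r'>0$ there can always be regularized without changing its exterior. If the original metric has $r''\equiv0$, the term $\varepsilon(1-\zeta)r^3$ in \eqref{repl} can be dropped, and the source is pure NED.

Part (b) also restricts replacements that change the metric everywhere, like those of \cite{B24,BBS}. The function $W$ involves only first derivatives. So if such a family converges in $C^1$ near a static sphere with $W<0$, all its members close enough to the limit violate the NEC.

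\subsection{Metrics with $R^t_t=R^r_r$}

Here $r=x$, $A=1-2M(r)/r$, and $W=6M-2rM'$. The Schwarzschild metric with $M>0$ has $W_0=6M>0$. The two Born--Infeld-type solutions of \cite{B24} have $\cL_\cF>0$ and $W_0=0$. Theorem 1 thus covers both kinds of singularity, which required different treatments in \cite{B24}.

For the Reissner--Nordstr\"om metric, $W=6M-4Q^2/r$. Its zero $r=2Q^2/(3M)$ is the known radius at which this metric joins de Sitter space \cite{LZ}. Since $W_0=-\infty$, the regularized Reissner--Nordstr\"om metric of \cite{B24} violates the NEC when its regularization parameter is small. The radial NEC is saturated for any NED, but the tangential one fails because $\cL_\cF$ becomes negative.

\subsection{Fisher's metric}

Fisher's solution \cite{Fisher}, also named after Janis, Newman and Winicour, has
\[
 A=\Big(\frac{x}{x+2k}\Big)^a,\qquad r^2=x^{1-a}(x+2k)^{1+a},\qquad k>0,\quad |a|<1,
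\]
and mass $ak$. From $Ar^2=x(x+2k)$ and $r^2A'=2ak$ we get $r^4B'=4ak-2k-2x$. As $r$ is concave, the metric is admissible, and
\begin{equation}
 W=2k\,\frac{3ax+(2a-1)(1-a)k}{x+(1-a)k},\qquad W_0=2k(2a-1).
\end{equation}
Arbitrarily small admissible cores therefore exist if and only if $a\ge1/2$. For $0<a<1/2$, the infimum of the core sizes is
\[
 x_*=\frac{(1-2a)(1-a)}{3a}\,k ,
\]
and for $a\le0$ no filling obeys the NEC. The value $a=1/2$ is also the threshold for the existence of a photon sphere \cite{VE}.

Thus the phantom region found in \cite{BBS} can be avoided for $a\ge1/2$, together with the logarithmic divergence of $\cL$ at the center noted there. For $a<1/2$, no recipe with a small core avoids violating the NEC.

\subsection{Dilatonic black holes}

For dilaton coupling $\lambda\ne0$, put $\mu=2/(1+\lambda^2)$. The metric is \cite{GM,BBS}
\[
 A=\Big(1-\frac{2k}{x}\Big)\Big(1+\frac px\Big)^{-\mu},\qquad
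 r^2=x^2\Big(1+\frac px\Big)^{\mu},\qquad k,p>0 .
\]
The radius is concave, being a weighted geometric mean of $x$ and $x+p$. Also,
\[
 r^4B'=6k-2x+2\mu p\,\frac{x-2k}{x+p},
\]
whose derivative exceeds $-2$. The metric is therefore admissible, and
\begin{equation}
 W_0=2k\,\frac{3\lambda^2-1}{1+\lambda^2}.
\end{equation}
Arbitrarily small admissible cores exist if and only if $\lambda^2\ge1/3$. This includes the string value $\lambda=1$ treated in \cite{BBS}. For $\lambda^2<1/3$, admissible cores have a positive minimum size, smaller than that of the horizon.

\section{Curing singularities without symmetry}

\subsection{Singularities of Kasner type}

Consider a surface in the physical space of a static metric \eqref{static}, with outward unit normal $\nu$. Let $\kappa_1,\kappa_2$ be its principal curvatures, positive for a sphere in flat space, and put $\kappa_t=\partial_\nu\ln N$.

We say that a singularity at $\ell=0$ has the \emph{Kasner form} in a patch $0<\ell<\ell_0$, $y=(y_1,y_2)\in D$, if
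\begin{equation}\label{K}
 ds^2=a_t^2dt^2-a_0^2d\ell^2-a_1^2dy_1^2-a_2^2dy_2^2,\qquad
 a_i=b_i(y)\,\ell^{p_i(y)}e^{w_i(\ell,y)} .
\end{equation}
Here $p_0=0$, and $b_i>0$ and $p_i$ are smooth. The remainders $w_i$ are smooth for $\ell>0$ and have bounded first $y$-derivatives, while $w_i$ and $\ell\,\partial_\ell w_i$ tend to zero uniformly as $\ell\to0$. We require
\begin{equation}\label{range}
 p_t,\,p_1,\,p_2<1,\qquad p_1+p_2>0 .
\end{equation}
For example, \eqref{range} follows from the Kasner relations $\sum p_i=1$, $\sum p_i^2\le1$ for vacuum or a massless scalar field, except in the flat case where one exponent equals 1. On the surfaces $\ell={\rm const}$,
\begin{equation}\label{lim}
 b_0\ell\,\kappa_i\to p_i,\qquad i=t,1,2 .
\end{equation}

\subsection{Construction of a core}

\begin{theorem}
Let $\Sigma$ be a smooth surface diffeomorphic to $S^2$ in a static space-time obeying the NEC, and let
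\begin{equation}\label{conc}
 \kappa_t>\max(\kappa_1,\kappa_2)\quad\text{on }\Sigma .
\end{equation}
Then the inner side of $\Sigma$ can be replaced by a ball in such a way that the resulting metric is smooth, static and obeys the NEC. The ball contains no horizons, and its inner part is spherically symmetric with a regular center.
\end{theorem}

Condition \eqref{conc} says that light emitted tangentially to $\Sigma$ bends inward. Such surfaces are called transversely trapping in \cite{YIST}.

\begin{proof}
The principal curvatures of $\Sigma$ in the optical metric are $N(\kappa_i-\kappa_t)<0$. Take optical Gaussian coordinates with $z$ increasing inward, so that $h=dz^2+\gamma_z$ and $\Sigma=\{z=0\}$. For small $z_0$, the form $\partial_z\gamma_z$ is positive definite on the collar $0\le z\le3z_0$.

\emph{Step 1: making the surfaces round.} Identify $\Sigma$ with the unit sphere. Put $R=R_0e^z$, with $R_0$ so large that $R^2d\Omega^2>\gamma_z$ on the collar. Let $\zeta(z)$ be smooth and nondecreasing, with $\zeta=0$ for $z\le z_0$ and $\zeta=1$ for $z\ge2z_0$. Define
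\[
 \hat\gamma=(1-\zeta)\gamma_z+\zeta R^2d\Omega^2,\qquad
 \hat h=dz^2+\hat\gamma,\qquad \hat\psi=(1-\zeta)\psi .
\]
Then
\[
 \partial_z\hat\gamma=(1-\zeta)\,\partial_z\gamma_z+2\zeta R^2d\Omega^2
 +\zeta_z\,(R^2d\Omega^2-\gamma_z)>0 .
\]
By compactness, the Hessian of $z$ in the metric $\hat h$ satisfies $\nabla dz=\frac12\partial_z\hat\gamma\ge c_1\hat\gamma$ for some $c_1>0$.

\emph{Step 2: restoring the NEC.} Replace $\hat\psi$ by $\hat\psi+f(z)$, leaving $\hat h$ unchanged. By \eqref{Q}, for any vector $v$,
\begin{equation}\label{dQ}
 \big(\cQ[\hat h,\hat\psi+f]-\cQ[\hat h,\hat\psi]\big)(v,v)
 =2(f_{zz}+f_z^2)(v^z)^2+2f_z\big[\nabla dz(v,v)+2v^z\,d\hat\psi(v)\big].
\end{equation}
Since $d\hat\psi$ is bounded on the collar, there is a constant $C_1$ such that
\[
 2v^z\,d\hat\psi(v)\ge-\tfrac12c_1\hat\gamma(v,v)-C_1(v^z)^2 .
\]
Put $C=C_1+c_1/2$, and choose
\begin{equation}
 f=0\quad(z\le0),\qquad f_z=\beta\,e^{Cz-1/z}\quad(z>0),\qquad \beta={\rm const}>0 .
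\end{equation}
This function is smooth, and $f_{zz}\ge Cf_z$. Hence \eqref{dQ} gives
\begin{equation}\label{gain}
 \cQ[\hat h,\hat\psi+f]\ \ge\ \cQ[\hat h,\hat\psi]+c_1f_z\,\hat h .
\end{equation}
For $z\le z_0$, the first term on the right is the original tensor $\cQ\ge0$. For $z_0\le z\le3z_0$, it is bounded below independently of $\beta$, whereas $f_z$ is at least a fixed positive multiple of $\beta$. For large $\beta$, the new metric therefore obeys the NEC on the whole collar.

\emph{Step 3: closing the core.} For $2z_0<z<3z_0$, the new metric has the form \eqref{sph} with
\[
 A=e^{-2f},\qquad r=Re^{-f},\qquad dx=-e^{-2f}dz,\qquad B=R^{-2}.
\]
It is admissible, because it obeys the NEC and $A>0$. For large $\beta$,
\[
 B'=2e^{2f}R^{-2}>0,\qquad r'=(f_z-1)Re^f>0,
\]
so that $W>0$. Theorem 1(a) fills the sphere $z=5z_0/2$ with a regular center and $A>0$.
\end{proof}

By \eqref{gain} and \eqref{repl}, $\cQ$ is positive definite everywhere inside $\Sigma$ except at the center. So is the kinetic matrix of the source \eqref{sigma}.

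\subsection{An obstruction}

For the patch \eqref{K}, let $\cB(\ell_1)$ be the space-time region $t\in\R$, $\ell_1<\ell<\ell_0$, $y\in D$. Any regularization confined to $\ell<\ell_1$ leaves this region intact.

\begin{theorem}
Let the metric have the form \eqref{K}, \eqref{range}, with $\max(p_1,p_2)>p_t$ at some point of $D$. Then there is $\ell_1>0$ with the following property. Suppose that a smooth, globally hyperbolic space-time contains $\cB(\ell_1)$ as an open subset, and that $t$ extends to a function that does not decrease along future-directed causal curves. Then this space-time violates the NEC.
\end{theorem}

The condition on $t$ says that the core does not return a signal before receiving it. Both causality assumptions hold for any static region with a complete optical metric. This includes static cores without horizons, as well as static regions bounded by regular Killing horizons. The core need not, however, be static, and its topology is arbitrary.

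We use two standard facts.
\begin{itemize}
\item[(F1)] A causal curve from a spacelike surface $S$ to a point outside $I^+(S)$ is a null geodesic normal to $S$, with no focal point of $S$ before its endpoint \cite[Theorem 10.51]{ON}.
\item[(F2)] If two smooth null hypersurfaces touch at a point, and the first lies to the future side of the second, then its expansion at that point is not smaller than that of the second \cite{Galloway}.
\end{itemize}

\begin{proof}
Let $p_1>p_t$ at $y=0$. Shrink $D$ to a disk $|y|<4d$ on whose closure this inequality and \eqref{range} hold. Introduce the approximate optical distance to the singularity,
\[
 \chi=\frac{b_0}{b_t}\,\frac{\ell^{1-p_t}}{1-p_t}.
\]
We have $\partial_\ell\chi=(1+o(1))\,a_0/a_t$ and $\partial_{y_i}\chi=\cO(\chi\ln\ell)$. For $i=1,2$, the ratio $a_i/(a_t\chi)$ is of order $\ell^{p_i-1}$. Hence, uniformly as $\chi\to0$,
\begin{equation}\label{est}
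 |\nabla\chi|_h\to1,\qquad \frac{a_i}{a_t\chi}\to\infty\quad(i=1,2).
\end{equation}
For a small $\tau>0$ and $y_\pm=(\pm2d,0)$, define two disjoint caps
\begin{equation}
 \sigma_\pm:\qquad \chi=\tau\Big(1+\frac{|y-y_\pm|^2}{d^2}\Big),\qquad |y-y_\pm|\le d .
\end{equation}
Below, $o(1)$ refers to $\tau\to0$, and ``down'' means toward smaller $\ell$.

\emph{Step 1: the caps have positive mean curvature.} Each cap is a graph $\ell=\ell_c(y)$, where $(1-p_t)\ln\ell_c-\ln\tau$ is a smooth function independent of $\tau$. The first and second derivatives of $\ell_c$ are thus $\cO(\ell_c\ln^2\tau)$. Put $\omega^2=1+\sum_i(a_0\,\partial_i\ell_c/a_i)^2$. The physical mean curvature with respect to the upward normal is
\[
 H=\frac1{a_0a_1a_2}\bigg[\partial_\ell\Big(\frac{a_1a_2}{\omega}\Big)
 -\sum_{i=1,2}\partial_i\Big(\frac{a_0^2a_1a_2\,\partial_i\ell_c}{a_i^2\,\omega}\Big)\bigg].
\]
Up to powers of $\ln\tau$, the quantities $\omega-1$, $\ell\,\partial_\ell\omega$ and $\partial_i\omega$ are bounded by multiples of $\sum_i\ell^{2-2p_i}$. In the same sense, the tangential terms contribute $\cO(\ell^{1-2p_i})$ to $H$. Since $p_i<1$,
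\begin{equation}\label{H}
 H=\frac{p_1+p_2+o(1)}{b_0\ell}>0 .
\end{equation}

\emph{Step 2: a fast signal.} Send a signal at the speed of light from the center of $\sigma_+$ straight down to $\ell=2\ell_1$, then along the $y_1$ direction to $y_-$, and then straight up to $\sigma_-$. The two vertical parts take a time at most $2\tau(1+o(1))$. The horizontal part takes a time that tends to zero with $\ell_1$, because $p_1>p_t$.

Fix $\tau$ small enough for \eqref{H} and for the estimates in Step 4, which do not involve $\ell_1$. Then fix $\ell_1$ so small that the total time is less than $2.1\tau$, and that $\chi<\tau/10$ for $\ell\le2\ell_1$.

\emph{Step 3: the fastest signal.} Suppose that a space-time as in the statement obeys the NEC, and put $S_+=\{t=0\}\times\sigma_+$. By global hyperbolicity, $J^+(S_+)$ is closed, and $t\ge0$ on it. Its intersection with $\R\times\sigma_-$ therefore contains a point $P_-$ with the least value of $t$, say $t_*$. By Step 2, $t_*<2.1\tau$.

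The surface $S_-=\{t=t_*\}\times\sigma_-$ does not meet the open set $I^+(S_+)$, since otherwise $t_*$ would not be least. Let $\Gamma$ be a causal curve from a point $P_+\in S_+$ to $P_-$.

\emph{Step 4: the ends of $\Gamma$.} Follow $\Gamma$ from $P_+$ as long as it stays in $\cB(\ell_1)$ with $\chi\ge\tau/10$. The optical length of this arc is less than $2.1\tau$. By \eqref{est}, on this arc $\chi<5\tau$, and $y$ changes by less than $d/10$. So $\Gamma$ reaches the level $\chi=\tau/10$ before it can leave $\cB(\ell_1)$ or meet the other cap. The same holds when we follow $\Gamma$ backward from $P_-$.

These two arcs lie over disjoint parts of $D$, and $t$ does not decrease between them. Hence
\[
 2.1\tau>t_*\ge(1-o(1))\big[\chi(P_+)+\chi(P_-)-\tau/5\big].
\]
Both $\chi(P_\pm)$ are at least $\tau$, so both are less than $1.4\tau$. Thus $P_\pm$ lie over $|y-y_\pm|<0.64\,d$, and the two arcs stay over the interiors of the caps. By (F1) and its time reverse, $\Gamma$ is a null geodesic normal to $S_+$ and $S_-$, with no focal point of either surface in its interior.

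The geodesic leaves $\sigma_+$ downward. Otherwise its initial arc would cross $\R\times\sigma_+$ again at some $t>0$. That point lies in $I^+(S_+)$, and then so would $P_-$. Similarly, $\Gamma$ arrives at $\sigma_-$ from below, since otherwise it would have met $\R\times\sigma_-$ before $t_*$.

\emph{Step 5: focusing.} Let $\cN_\pm$ be the null hypersurfaces normal to $S_\pm$ that contain $\Gamma$. Let $\theta_\pm$ be their expansions with respect to a future-directed affine tangent of $\Gamma$. Near the caps the slices $t={\rm const}$ are totally geodesic, so \eqref{H} and Step 4 give
\[
 \theta_+(P_+)<0,\qquad \theta_-(P_-)>0 .
\]
By the Raychaudhuri equation and the NEC, both expansions are nonincreasing along $\Gamma$. Thus $\theta_+<0<\theta_-$ at any interior point of $\Gamma$.

Near such a point both hypersurfaces are smooth, with $\cN_+\subset J^+(S_+)$ and $\cN_-\subset J^-(S_-)$. No timelike curve joins $S_+$ to $S_-$, so $\cN_-$ cannot enter $I^+(\cN_+)$. Hence $\cN_+$ lies to the future side of $\cN_-$, and (F2) gives $\theta_+\ge\theta_-$. This is a contradiction.
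\end{proof}

Once $\tau$ and $\ell_1$ are fixed, the proof uses finitely many strict inequalities for the metric and its first derivatives on a compact part of the patch. It therefore also applies to static metrics that are sufficiently $C^1$-close to \eqref{K} there. In particular, it covers Bardeen-type replacements with a small parameter.

Combining the two theorems, we obtain the main result.

\begin{corollary}
Let a static space-time obey the NEC and have a singularity at $\ell=0$.
\begin{itemize}
\item[(i)] Suppose that the surfaces $\ell={\rm const}$ are topological spheres on which the limits \eqref{lim} hold uniformly. If $p_t>\max(p_1,p_2)$ everywhere, the singularity is removable, with a static core and a regular center.
\item[(ii)] If the singularity has the Kasner form in some patch, and $p_t<\max(p_1,p_2)$ at one point of it, then it is not removable by any core satisfying the causality assumptions of Theorem 3.
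\end{itemize}
\end{corollary}

Indeed, in case (i) the inequality \eqref{conc} holds for all small $\ell$. The diagonal form \eqref{K} is not needed there.

Fisher's metric has $p_t=a/(2-a)$ and $p_1=p_2=(1-a)/(2-a)$. So the obstruction found in Sec.~3.3 for $a<1/2$ persists for nonspherical and time-dependent cores. The same holds for the Reissner--Nordstr\"om singularity, with $(p_t,p_1,p_2)=(-\frac12,\frac12,\frac12)$, and for the negative-mass Schwarzschild singularity, with $(-\frac13,\frac23,\frac23)$.

\subsection{The Zipoy--Voorhees metric}

This vacuum solution \cite{ZV}, of mass $\delta m$, reads
\begin{equation}
 ds^2=Z^\delta dt^2-\frac{m^2}{Z^{\delta}}\bigg[
 \frac{(u^2-1)^{\delta^2}}{(u^2-v^2)^{\delta^2-1}}
 \Big(\frac{du^2}{u^2-1}+\frac{dv^2}{1-v^2}\Big)+(u^2-1)(1-v^2)\,d\varphi^2\bigg],
\end{equation}
where $Z=(u-1)/(u+1)$, $u>1$ and $|v|\le1$. We assume $\delta\ne0,1$, so that $u=1$ is singular. On the spheres $u={\rm const}$, up to a common positive factor,
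\[
 \kappa_t=\delta,\qquad \kappa_\varphi=u-\delta,\qquad
 \kappa_v=u-\delta+(\delta^2-1)\,u\,\frac{1-v^2}{u^2-v^2}.
\]
The last fraction ranges over $[0,u^{-2}]$. For $0<\delta<1$, the larger curvature is $\kappa_\varphi$, and \eqref{conc} becomes $u<2\delta$. For $\delta>1$, it is $\kappa_v$, whose maximum is $u-\delta+(\delta^2-1)/u$, and \eqref{conc} becomes $|u-\delta|<1$. Thus for $1/2<\delta\le2$, Theorem 2 applies to all spheres sufficiently close to $u=1$.

Away from the poles $v=\pm1$, the metric has the Kasner form with $\ell=(u-1)^{\Delta/2}$, where $\Delta=\delta^2-\delta+1$, and
\[
 p_t=\frac{\delta}{\Delta},\qquad p_\varphi=\frac{1-\delta}{\Delta},\qquad
 p_v=\frac{\delta(\delta-1)}{\Delta}.
\]
These exponents satisfy \eqref{range}. We have $p_\varphi>p_t$ for $\delta<1/2$, and $p_v>p_t$ for $\delta>2$, so Theorem 3 applies in both ranges.

The Zipoy--Voorhees singularity is therefore removable for $1/2<\delta\le2$. It is not removable, in the sense of Theorem 3, for $\delta<1/2$ or $\delta>2$. Our arguments do not decide the single value $\delta=1/2$.

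\section{Concluding remarks}

The two problems posed in \cite{B24} receive the following answers.

\begin{itemize}
\item Regularization by a regular center requires neither the condition $R^t_t=R^r_r$ nor any spatial symmetry. Every static sphere satisfying \eqref{conc} bounds a smooth core obeying the NEC.
\item In spherical symmetry, arbitrarily small cores made of a canonical scalar field and ghost-free NED exist if and only if $W_0\ge0$. The phantom regions found in \cite{BBS} can be avoided for the string dilatonic black hole and for Fisher's metric with $a\ge1/2$.
\item The hope that a regular center never needs phantom matter is not fulfilled in general. At a Kasner-type singularity, one point with $p_t<\max(p_1,p_2)$ rules out all sufficiently small causally well-behaved cores obeying the NEC.
\end{itemize}

Some limitations should be stated. Without spherical symmetry, the borderline case $p_t=\max(p_1,p_2)$ is not settled in general.

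Our cores need not obey the weak energy condition. Near Fisher's singularity, for instance, $Ar'^2\to\infty$, so the enclosed mass is negative. A small spherical core must then contain negative energy density, which in our source comes from the potential terms.

Finally, the field sources are reconstructed from the metrics, and no claim is made about their stability. The NED representation is subject to the angular instability near a regular center found in \cite{DFT}. Whether the same geometries are stable with another source, such as \eqref{sigma}, remains open.

\begin{thebibliography}{99}\small

\bibitem{SV} A. Simpson and M. Visser, JCAP {\bf 02}, 042 (2019).

\bibitem{B24} K.A. Bronnikov, Regular black holes as an alternative to black bounce, arXiv:2404.14816.

\bibitem{Bardeen} J.M. Bardeen, in: Proc. Int. Conf. GR5 (Tbilisi, 1968), p.~174.

\bibitem{BBS} S.V. Bolokhov, K.A. Bronnikov and M.V. Skvortsova, A regular center instead of a black bounce, arXiv:2405.09124.

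\bibitem{MMS} M. Mars, M.M. Mart\'in-Prats and J.M.M. Senovilla, Class. Quantum Grav. {\bf 13}, L51 (1996).

\bibitem{WB} Z.-L. Wang and E. Battista, Families of regular spacetimes and energy conditions, arXiv:2605.03428.

\bibitem{HMM} L. Herrera, G. Magli and D. Malafarina, Non-spherical sources of static gravitational fields: investigating the boundaries of the no-hair theorem, arXiv:gr-qc/0407037.

\bibitem{HHM} J.L. Hern\'andez-Pastora, L. Herrera and J. Mart\'in, Axially symmetric static sources of gravitational field, arXiv:1607.02315.

\bibitem{SY} D. Saito and D. Yoshida, Removing naked singularities in static axially symmetric spacetimes by patching with the flat spacetimes, arXiv:2409.18520.

\bibitem{HM} G.T. Horowitz and R.C. Myers, Gen. Rel. Grav. {\bf 27}, 915 (1995).

\bibitem{B22} K.A. Bronnikov, On black bounces, wormholes and partly phantom scalar fields, arXiv:2206.09227.

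\bibitem{B01} K.A. Bronnikov, Phys. Rev. D {\bf 64}, 064013 (2001).

\bibitem{SWW} Y. Shi, W. Wang and G. Wei, J. Reine Angew. Math. {\bf 784}, 215 (2022).

\bibitem{Frankel} T. Frankel, Pacific J. Math. {\bf 11}, 165 (1961).

\bibitem{PSW} R. Penrose, R.D. Sorkin and E. Woolgar, arXiv:gr-qc/9301015.

\bibitem{GW} S. Gao and R.M. Wald, Class. Quantum Grav. {\bf 17}, 4999 (2000).

\bibitem{LX} J. Li and C. Xia, An integral formula and its applications on sub-static manifolds, arXiv:1603.02201.

\bibitem{BF} S. Borghini and M. Fogagnolo, Comparison geometry for substatic manifolds and a weighted isoperimetric inequality, arXiv:2307.14618.

\bibitem{DK} D. DeTurck and N. Koiso, Ann. Inst. H. Poincar\'e, Anal. Non Lin\'eaire {\bf 1}, 351 (1984).

\bibitem{LZ} J.P.S. Lemos and V.T. Zanchin, Phys. Rev. D {\bf 83}, 124005 (2011).

\bibitem{Fisher} I.Z. Fisher, Zh. Eksp. Teor. Fiz. {\bf 18}, 636 (1948); A.I. Janis, E.T. Newman and J. Winicour, Phys. Rev. Lett. {\bf 20}, 878 (1968).

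\bibitem{VE} K.S. Virbhadra and G.F.R. Ellis, Phys. Rev. D {\bf 65}, 103004 (2002).

\bibitem{GM} G.W. Gibbons and K. Maeda, Nucl. Phys. B {\bf 298}, 741 (1988); D. Garfinkle, G.T. Horowitz and A. Strominger, Phys. Rev. D {\bf 43}, 3140 (1991).

\bibitem{YIST} H. Yoshino, K. Izumi, T. Shiromizu and Y. Tomikawa, Prog. Theor. Exp. Phys. {\bf 2017}, 063E01 (2017).

\bibitem{ON} B. O'Neill, {\it Semi-Riemannian Geometry} (Academic Press, New York, 1983).

\bibitem{Galloway} G.J. Galloway, Ann. Henri Poincar\'e {\bf 1}, 543 (2000).

\bibitem{ZV} D.M. Zipoy, J. Math. Phys. {\bf 7}, 1137 (1966); B.H. Voorhees, Phys. Rev. D {\bf 2}, 2119 (1970).

\bibitem{DFT} A. De Felice and S. Tsujikawa, Nonsingular black holes and spherically symmetric objects in nonlinear electrodynamics with a scalar field, arXiv:2412.04754.

\end{thebibliography}
\end{document}
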